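# Short proofs for the quenched Lyapunov exponent of the parabolic Anderson model in a dynamic random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the equation $\partial u/\partial t=\kappa\Delta u+\gamma\xi u$ on $\mathbb Z^d$, driven by a stationary and ergodic space-time field $\xi$. Gärtner, den Hollander and Maillard showed that its quenched Lyapunov exponent $\lambda_0(\kappa)$ exists, is Lipschitz in $\kappa$ away from $0$, and has a logarithmic singularity at $0$ when $\xi$ is sufficiently noisy.

We give short proofs of these results. The Lipschitz estimates follow from convexity in $\log\kappa$, the lower bounds near $0$ from a single excursion of the random walk, and both upper bounds from one recursion for a fractional moment.

We add two complements. For unbounded $\xi$, the Lipschitz estimate can fail to be uniform as $\kappa\to\infty$, and we determine exactly when it is uniform. Under a fourth moment condition, the upper bound near $0$ can be sharpened to match the lower bound.

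## 1 Introduction

The model and the exponent are set up in Sections 1.1–1.2, and earlier work is reviewed in Section 1.3. The theorems are stated in Section 1.4 and compared with their original versions in Section 1.5.

### 1.1 Parabolic Anderson model

Let $\Delta f(x)=\sum_{\|y-x\|=1}[f(y)-f(x)]$. For $\kappa\ge0$ and $\gamma>0$, consider
$$
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\gamma\xi(x,t)u(x,t),\qquad u(\cdot,0)=\delta_0,
$$
on $\mathbb Z^d\times[0,\infty)$. Here $\xi$ is a jointly measurable real random field with law $\mathbb P$, and $u$ is the Feynman–Kac solution. The standing assumptions are those of Gärtner, den Hollander and Maillard [9]:

- **(A)** $\xi$ is stationary, ergodic under space shifts and under time shifts, non-constant, and integrable with mean $\rho$.
- **(B)** For all $\kappa,\gamma$ there is a $c(\kappa,\gamma)<\infty$ such that $\mathbb E\log u(0,t)\le c(\kappa,\gamma)t$ for all $t\geq0$.

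### 1.2 Lyapunov exponent

Let $X$ be the random walk with generator $\kappa\Delta$ started at $0$, with law $\mathrm P_0$. Reversing time in the Feynman–Kac formula gives
$$
u(0,t)=\mathrm E_0\big(e^{H_t};\,X(t)=0\big),\qquad H_t=\gamma\int_0^t\xi(X(s),s)\,ds. \tag{1.1}
$$
The *quenched Lyapunov exponent* is
$$
\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\log u(0,t). \tag{1.2}
$$

### 1.3 Literature

**White noise.** Carmona and Molchanov [3] placed $\lambda_0(\kappa)$, for small $\kappa$, between multiples of $1/\log(1/\kappa)$ and $\log\log(1/\kappa)/\log(1/\kappa)$. Carmona, Koralov and Molchanov [2] and Cranston, Mountford and Shiga [6] showed that the first order is correct, by estimating the largest energy of a path with a given number of jumps. Comets and Cranston [4] gave a variational formula in which the convexity used in Section 2.3 is implicit.

**Dependent environments.** The theorems for general $\xi$ are due to [9], where the upper bounds are obtained by adapting [3]. Erhard, den Hollander and Maillard [7], [8] subsequently proved finiteness, continuity and failure of the Lipschitz property at $0$, and convergence to $\rho\gamma$ as $\kappa\to\infty$, under space-time mixing and noisiness assumptions.

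**Fractional moments.** The method of Section 2.5 comes from directed polymers. Lemma 2.2 is a Markovian version of the bound of Comets and Vargas [5]. See also Lacoin [11] and, for the parabolic Anderson model, Bertin [1].

### 1.4 Main results

Fix a neighbor $\mathbf e$ of the origin and put
$$
I(x,t)=\int_0^t[\xi(x,s)-\rho]\,ds,\qquad E_k(t)=\mathbb E\,|I(0,t)-I(\mathbf e,t)|^k .
$$
For Markovian $\xi$, let $\mathbb P_\eta$ be the law of the process started from the configuration $\eta$. The noisiness conditions are
$$
\lim_{t\to\infty}E_1(t)=\infty, \tag{1.3}
$$
$$
\liminf_{t\to\infty}t^{-1}E_2(t)>0,\qquad \limsup_{t\to\infty}t^{-2}\,\mathbb E\,|I(0,t)|^4<\infty, \tag{1.4}
$$
$$
\limsup_{t\to\infty}t^{-2/3}\log\sup_\eta\mathbb P_\eta\big(I(0,t)>t^{5/6}\big)<0, \tag{1.5}
$$
$$
\exists\,c<\infty:\quad \sup_\eta\mathbb E_\eta\, e^{\mu I(0,t)}\le e^{c\mu^2t}\quad\text{for all }\mu,t>0\text{ with }\mu t\ge1. \tag{1.6}
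$$

The first three theorems are the main results of [9], numbered as they are there. They hold for all $d\ge1$ and $\gamma>0$.

**Theorem 1.1.** *For every $\kappa\geq0$, the limit (1.2) exists a.s. and in $L^1(\mathbb P)$, and is a finite constant.*

**Theorem 1.2.**

*(i) $\lambda_0(0)=\rho\gamma$, and $\lambda_0(\kappa)>\rho\gamma$ for $\kappa>0$.*

*(ii) $\lambda_0$ is locally Lipschitz on $(0,\infty)$. It is Lipschitz on every $[\varepsilon,\infty)$, $\varepsilon>0$, if and only if $\lambda_0(\kappa)=O(\kappa)$ as $\kappa\to\infty$. This holds when $\xi$ is bounded from above, and then the Lipschitz constant on $[\kappa,\infty)$ is $O(\kappa^{-1/2})$ as $\kappa\to\infty$.*

*(iii) Under (1.3), $[\lambda_0(\kappa)-\rho\gamma]/\kappa\to\infty$ as $\kappa\downarrow0$.*

**Theorem 1.3.** *Write $L=\log(1/\kappa)$ and let $\kappa\downarrow0$.*

*(i) Under (1.4), $\liminf L\,[\lambda_0(\kappa)-\rho\gamma]>0$.*

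*(ii) If $\xi$ is Markov, bounded from above and satisfies (1.5), then $\lambda_0(\kappa)-\rho\gamma=O(L^{-1/6})$.*

*(iii) If $\xi$ is Markov, bounded from above and satisfies (1.6), then $\lambda_0(\kappa)-\rho\gamma=O(L^{-1}\log L)$.*

The next two theorems are complements and are not used to prove the first three.

**Theorem 1.4.** *In $d=1$ there is a field $\xi\ge0$ satisfying (A) and (B) such that $\limsup_{\kappa\to\infty}\lambda_0(\kappa)/\kappa=\infty$ for every $\gamma>0$.*

**Theorem 1.5.** *Let $\xi$ be Markov and bounded from above. Suppose that, for some $\alpha\in[\frac12,1)$ and $K<\infty$,*
$$
\sup_\eta\mathbb E_\eta\big([I(0,t)^+]^4\big)\le Kt^{4\alpha},\qquad t\ge1. \tag{1.7}
$$
*Then $\lambda_0(\kappa)-\rho\gamma=O(L^{1-1/\alpha})$ as $\kappa\downarrow0$.*

Section 2 proves Theorems 1.1–1.3, and Section 3 proves the complements.

### 1.5 Discussion

**1. What is simplified.** In [9], Theorem 1.3(ii) and (iii) each take a five-step argument. These involve a Cauchy–Schwarz splitting of the exponent, an enumeration of jump patterns, deviation thresholds depending on the pattern, and the Borel–Cantelli lemma. We keep only the time blocks of length of order $L$, and obtain both parts from one recursion with one choice of parameters.

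For Theorem 1.2(ii), two chords of a convex function replace the Girsanov, Poisson large deviation and reverse Hölder estimates. For the lower bounds we keep the idea from [9] of choosing the better of two sites, but need only one excursion. Sections 2.1–2.2 are the arguments of [9] in condensed form. The applications in [9] to particular particle systems are not revisited.

**2. Hypotheses.** In [9], Theorems 1.2(iii) and 1.3(i) also assume that $\xi$ is bounded from below, and (1.3) appears in the stronger form $E_1(t)/\log t\to\infty$.

Moreover, (1.6) is required there for all $\mu,t>0$, which no non-constant field satisfies. Indeed, Jensen's inequality and $\mu\downarrow0$ would give $\mathbb E_\eta I(0,t)\le0$. Dividing by $t$ and letting $t\downarrow0$ in $L^1$ would then give $\xi(0,0)\le\rho$ a.s.

The weaker form (1.6) does have examples, such as independent $\pm1$ spins flipping at rate $1$. The tilted generator of one spin has top eigenvalue $\sqrt{1+\mu^2}-1$, and the entries of its positive eigenvector have ratio $\mu+\sqrt{1+\mu^2}\le e^\mu$. Hence $\mathbb E_\eta e^{\mu I(0,t)}\le e^{\mu+\mu^2t/2}$.

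**3. A correction.** The Lipschitz property on $[\varepsilon,\infty)$ is stated in [9] under (A) and (B) alone. This is the only assertion of its Theorems 1.1–1.3 that we do not recover, and Theorem 1.4 shows that it is false in that generality. The constant $c_0$ used in [9] for unbounded $\xi$ depends on $\kappa$. Theorem 1.2(ii) gives the exact condition under which the assertion holds.

**4. Matching bounds.** For $\xi$ bounded from above, (1.5) implies (1.7) with $\alpha=\frac56$. Taking $\mu=t^{-1/2}$ in (1.6) gives (1.7) with $\alpha=\frac12$. Theorem 1.5 therefore improves Theorem 1.3(ii) and (iii) to $O(L^{-1/5})$ and $O(L^{-1})$. The latter matches the lower bound under (1.4), which gives sufficient conditions of the kind asked for in [9], Section 1.5. We leave open whether $L[\lambda_0(\kappa)-\rho\gamma]$ then converges.

## 2 Proof of Theorems 1.1–1.3

Subtracting $\rho$ from $\xi$ lowers $\lambda_0$ by $\rho\gamma$, so we take $\rho=0$ in this section.

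### 2.1 Proof of Theorem 1.1

We use Kingman's theorem [10]: if $(f(m,n))_{0\le m<n}$ is a stationary superadditive array of integrable variables with $\sup_n\mathbb Ef(0,n)/n<\infty$, then $f(0,n)/n$ converges a.s. and in $L^1$.

Let $f(s,t)$ be $\log u(0,t-s)$ computed in the environment shifted by time $s$. Forcing the walk to be at $0$ at an intermediate time shows that $f$ is superadditive. Forcing it to stay at $0$ gives
$$
f(s,t)\ge-Y_n\quad(n\le s\le t\le n+1),\qquad Y_n=2d\kappa+\gamma\int_n^{n+1}|\xi(0,r)|\,dr .
$$
Together with (B), this shows that Kingman's theorem applies. For $t\in[n,n+1]$,
$$
f(0,n)-Y_n\le f(0,t)\le f(0,n+1)+Y_n .
$$
The $Y_n$ are integrable and identically distributed, so $Y_n/n\to0$ a.s. and in $L^1$. Convergence therefore extends to real $t$. The limit dominates each of its time shifts and has the same law, so it is invariant, and hence constant. ∎

Superadditivity also gives
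$$
\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\,\mathbb E\log u(0,t)=\sup_{t>0}\frac1t\,\mathbb E\log u(0,t). \tag{2.1}
$$

### 2.2 Proof of Theorem 1.2(i)

By (2.1), $\lambda_0(0)=0$. For $\kappa>0$, put
$$
g(z)=\mathbb E\log\mathrm E_0\big(e^{H_1}\mid X(1)=z\big).
$$
Jensen's inequality gives $g\ge0$. The return probability $p_t=\mathrm P_0(X(t)=0)$ is non-increasing and decays polynomially, as its Fourier representation shows.

Given its positions at integer times, the walk consists of independent bridges. Applying Jensen's inequality to the average over these positions gives
$$
\mathbb E\log\frac{u(0,n)}{p_n}\ \ge\ \sum_{j=1}^n\mathrm E_0\big(g(X(j)-X(j-1))\mid X(n)=0\big)\ \ge\ n\,g(0)\,\frac{p_1p_{n-1}}{p_n}.
$$
Thus $\lambda_0(\kappa)\ge p_1g(0)$.

Suppose that $g(0)=0$. Then, for almost every $\xi$, $H_1$ is a.s. constant given $X(1)=0$. Comparing the constant path with a single excursion to a neighbor $y$ gives $\int_s^{s'}[\xi(y,r)-\xi(0,r)]\,dr=0$ for almost all $0<s<s'<1$. By stationarity, $\xi(x,0)=\xi(0,0)$ a.s. for all $x$. Spatial ergodicity then makes $\xi$ constant, contrary to (A). ∎

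### 2.3 Proof of Theorem 1.2(ii)

Sorting the paths in (1.1) by their number of jumps shows that $e^{2d\kappa t}u(0,t)$ is a power series in $\kappa$ with non-negative coefficients. Its logarithm is therefore convex in $\log\kappa$. Hence
$$
F(s)=\lambda_0(e^s)+2de^s
$$
is finite and convex on $\mathbb R$, and $\lambda_0$ is locally Lipschitz on $(0,\infty)$.

For almost every $\kappa=e^s$ and all $h\in(0,1]$,
$$
\frac{F(s)-F(s-h)}h\ \le\ F'(s)=\kappa[\lambda_0'(\kappa)+2d]\ \le\ \frac{F(s+h)-F(s)}h .
$$
Since $\lambda_0\ge0$ and $|e^{\pm h}-1\mp h|\le h^2$, this yields
$$
|\lambda_0'(\kappa)|\le 2dh+\frac{\max\{\lambda_0(\kappa e^{h}),\lambda_0(\kappa e^{-h})\}}{\kappa h}.
$$
If $\lambda_0(\kappa)=O(\kappa)$, the choice $h=1$ bounds $\lambda_0'$ on $[\varepsilon,\infty)$. Conversely, a Lipschitz function grows at most linearly. If $\gamma\xi\le M$, then $\lambda_0\le M$, and $h=\kappa^{-1/2}$ gives $|\lambda_0'(\kappa)|\le(2d+M)\kappa^{-1/2}$ for almost every $\kappa\ge1$. ∎

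### 2.4 Proof of Theorems 1.2(iii) and 1.3(i)

**Lemma 2.1.** *For $\kappa>0$ and $0<T\le1/\kappa$,*
$$
3T\lambda_0(\kappa)\ge\frac\gamma2\inf_{t\ge T}E_1(t)+2\log(\kappa T)-6d .
$$

*Proof.* In $u(0,3T)$, keep only the constant path and the paths that jump to $\mathbf e$ at a time $s\in[0,T]$, jump back at a time $s'\in[2T,3T]$, and make no other jump. Put
$$
D=\gamma\int_s^{s'}[\xi(\mathbf e,r)-\xi(0,r)]\,dr,
$$
and let $\langle\cdot\rangle$ be the uniform average over $(s,s')$. Since $\kappa T\le1$, Jensen's inequality gives
$$
e^{6d-\gamma I(0,3T)}u(0,3T)\ \ge\ 1+(\kappa T)^2\langle e^D\rangle\ \ge\ (\kappa T)^2\langle e^{D^+}\rangle\ \ge\ (\kappa T)^2e^{\langle D^+\rangle}.
$$
As $D$ is centered, $\mathbb ED^+=\frac\gamma2E_1(s'-s)$. Take logarithms and expectations, and use (2.1). ∎

Theorem 1.2(iii) follows by taking $T=1/\kappa$.

Under (1.4), we have $E_4(t)\le16\,\mathbb E|I(0,t)|^4=O(t^2)$. By Hölder's inequality, there is an $a>0$ such that
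$$
E_1(t)\ge E_2(t)^{3/2}E_4(t)^{-1/2}\ge a\sqrt t
$$
for large $t$. Take $T=(6L/\gamma a)^2$. For small $\kappa$ we have $1\le T\le1/\kappa$, and the lemma gives $3T\lambda_0(\kappa)\ge L-6d$. This proves Theorem 1.3(i). ∎

### 2.5 Proof of Theorem 1.3(ii–iii)

Let $\xi$ be Markov with $\gamma\xi\le M$, where $M>0$.

**Lemma 2.2.** *For $T>0$ and $\theta\in(0,1]$, put*
$$
m=\sup_\eta\mathbb E_\eta\,e^{\theta\gamma I(0,T)},\qquad q=2d\,(\kappa Te^{MT})^\theta .
$$
*If $q\le\frac12$, then $\lambda_0(\kappa)\le(\theta T)^{-1}\log(m+2q)$.*

*Proof.* Let $Z_n(x)=\mathrm E_0(e^{H_{nT}};X(nT)=x)$ and $S_n=\sum_x\mathbb E[Z_n(x)^\theta]$, so that $S_0=1$. During a time interval of length $T$, the walk makes exactly a prescribed sequence of $l$ steps with probability at most $(\kappa T)^l$, and $H$ increases by at most $MT$. Hence
$$
Z_{n+1}(x)\le Z_n(x)\,e^{\gamma\int_{nT}^{(n+1)T}\xi(x,s)\,ds}+\sum_{l\ge1}(\kappa Te^{MT})^l\sum_{z_1,\dots,z_l}Z_n(x-z_1-\dots-z_l),
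$$
where each $z_i$ ranges over the $2d$ unit vectors.

Raise this to the power $\theta$ using $(\sum a_i)^\theta\le\sum a_i^\theta$, take expectations, and sum over $x$. In the first term, condition on the environment up to time $nT$ and use the Markov property and spatial stationarity. The result is
$$
S_{n+1}\le\Big(m+\sum_{l\ge1}q^l\Big)S_n\le(m+2q)S_n .
$$
By Jensen's inequality, $\theta\,\mathbb E\log u(0,nT)\le\log S_n\le n\log(m+2q)$. Now use (2.1). ∎

For both parts of the theorem, choose
$$
T=\frac L{4M},\qquad\theta=\frac{2\log L}L .
$$
Then $\theta MT=\frac12\log L\to\infty$. For small $\kappa$ we have $\kappa Te^{MT}=\kappa^{3/4}T\le\kappa^{1/2}$, so $q\le2d/L$.

Under (1.5), there is a $c'>0$ such that, for small $\kappa$,
$$
m\le e^{\theta\gamma T^{5/6}}+e^{\theta MT-c'T^{2/3}}\le e^{\theta\gamma T^{5/6}}+1/L .
$$
The lemma gives $\lambda_0(\kappa)\le\gamma T^{-1/6}+O(1/L)$, which is (ii).

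Under (1.6), $m\le e^{c\gamma^2\theta^2T}$ as soon as $\theta\gamma T\ge1$. The lemma gives $\lambda_0(\kappa)\le c\gamma^2\theta+O(1/L)$, which is (iii). ∎

## 3 Proof of Theorems 1.4–1.5

### 3.1 Proof of Theorem 1.4

The field is a sum of sparse, fast-moving peaks, which only a comparably fast walk can exploit. We construct it in Step 1, verify (B) in Step 2, and bound $\lambda_0$ from below in Step 3.

**1.** For $k\ge1$, let $v_k=2^{3^k}$ and $\ell_k=\pi^{3^k}$. Let the $U_k$ be independent and uniform on $[0,\ell_k)$, and define
$$
\xi=\sum_{k\ge1}\xi^{(k)},\qquad \xi^{(k)}(x,t)=kv_k\,\mathbf 1\{U_k+v_kt-x\in[0,1)+\ell_k\mathbb Z\}.
$$
This field is stationary and non-constant, with mean $\sum_kkv_k/\ell_k<\infty$. Shifts act as rotations of the torus $\prod_k\mathbb R/\ell_k\mathbb Z$. Since $\pi$ is transcendental, no non-trivial character is invariant under the space shifts, and none is invariant under the time shifts. Thus (A) holds.

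**2.** Fix $\kappa,\gamma$. Hölder's inequality gives
$$
\log u(0,t)\le\sum_k2^{-k}A_k(t),\qquad A_k(t)=\log\mathrm E_0\exp\Big[2^k\gamma\int_0^t\xi^{(k)}(X(s),s)\,ds\Big].
$$
Drop the index from $v_k,\ell_k,U_k$, and put $G=2^kk\gamma+2$. For all large $k$,
$$
2\kappa e^G\le v,\qquad G(vG+2)\le\ell .
$$
For such $k$, let $\psi$ be the $\ell$-periodic function that interpolates linearly between the values
$$
\psi(0)=G,\qquad\psi(1)=1,\qquad\psi(2)=\psi(\ell-vG)=0,\qquad\psi(\ell)=G .
$$
At every $y\in(0,\ell)$ where $\psi$ is differentiable,
$$
v\psi'(y)+(G-2)v\,\mathbf 1_{[0,1)}(y)+\kappa\sum_\pm\big(e^{\psi(y\pm1)-\psi(y)}-1\big)\le1+4\kappa .
$$
Indeed, on $(0,2)$ the left side is at most $-v+2\kappa e^G\le0$. On $(2,\ell)$ we have $v\psi'\le1$ and $\psi(y\pm1)-\psi(y)\le1$. Consequently
$$
\exp\Big[\psi(U+vt-X(t))+2^k\gamma\int_0^t\xi^{(k)}(X(s),s)\,ds-(1+4\kappa)t\Big]
$$
is a $\mathrm P_0$-supermartingale. Since $\psi\ge0$, it follows that $A_k(t)\le\psi(U)+(1+4\kappa)t$, where $\mathbb E\psi(U)\le G(vG+2)/\ell\le1$.

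The finitely many remaining fields $\xi^{(k)}$ are bounded. Hence $\mathbb E\log u(0,t)\le1+ct$ for some $c<\infty$ and all $t$. By superadditivity, $\mathbb E\log u(0,t)\le(1+cnt)/n$ for every $n$, which gives (B).

**3.** Take $\kappa=v=v_k$. At time $t$, the field is at least $kv$ at the site $\lfloor U+vt\rfloor$. Choose $t_0>0$ such that $x_0=U+vt_0$ is an integer, and require the walk to do the following.

- It is at $x_0-1$ at time $t_0$.
- In each of the next $n$ intervals of length $1/v$, it jumps exactly once, to the right and during the first half. Each interval has probability $e^{-2}/2$ and adds at least $\gamma k/2$ to $H$.
- In each of $n$ further such intervals, it jumps exactly once, to the left. Each has probability $e^{-2}$.
- One time unit later it is at $0$.

The first and last requirements have positive probabilities that do not depend on $n$. Since $\xi\ge0$, letting $n\to\infty$ gives
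$$
\frac{\lambda_0(v_k)}{v_k}\ge\frac12\Big(\frac{\gamma k}2-4-\log2\Big),
$$
which tends to infinity with $k$. ∎

### 3.2 Proof of Theorem 1.5

After centering $\xi$ and rescaling $\gamma$ and $K$, we may assume $\rho=0$ and $\xi\le1$. As in [2], [6], we bound the energy of a path in terms of its number of jumps. Here this is done by coding paths with stopping times.

**1.** Let $T=2^n$, and let $R$ be the maximum of $\int_s^t\xi(0,r)\,dr$ over integers $0\le s\le t\le T$. Each such interval splits into dyadic intervals, at most two of each length. Bound the largest positive part at each scale by the $\ell^4$-norm. The Markov property and (1.7) give
$$
\mathbb E_\eta R\le2\sum_{k=0}^n\big(2^{n-k}K2^{4\alpha k}\big)^{1/4}\le CT^\alpha ,
$$
with $C=C(K,\alpha)>0$. Setting $a=8CT^\alpha$, we get $\sup_\eta\mathbb P_\eta(R\ge a)\le\frac18$.

**2.** Consider finite words $w$ whose letters are the $2d$ unit vectors and a symbol $\star$. Let $j(w)$ be the number of vectors in $w$, $x(w)$ their sum, and $N(w)$ the number of stars. Define stopping times of the environment recursively:

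- $\tau(\emptyset)=0$, and $\tau(wz)=\tau(w)$ for a unit vector $z$.
- $\tau(w\star)$ is the least integer $t$ such that $\int_s^t\xi(x(w),r)\,dr\ge a$ for some integer $s\in[\tau(w),t]$. It is $\infty$ if there is no such $t$.

Given the past at a finite time $\tau(w)$, Step 1 shows that $\tau(w\star)\le\tau(w)+T$ has probability at most $\frac18$. Thus
$$
\mathbb E\,8^{-\tau(w\star)/T}\le\big(\tfrac18+\tfrac18\big)\,\mathbb E\,8^{-\tau(w)/T},
$$
and so $\mathbb E\,8^{-\tau(w)/T}\le4^{-N(w)}$. Summing over words by length, we find that
$$
W=\sum_w(8d)^{-j(w)}\,2^{N(w)}\,8^{-\tau(w)/T}
$$
has mean at most $\sum_{l\ge0}(\frac14+\frac12)^l=4$. Hence $W<\infty$ a.s., and every word with $\tau(w)<\infty$ satisfies
$$
N(w)\le3\tau(w)/T+j(w)\log_2(8d)+\log_2W. \tag{3.1}
$$

**3.** Take a path on $[0,t]$ with $J$ jumps. Within each sojourn at a site $x$, start at the first integer time and cut off consecutive intervals with integer endpoints. Choose each as short as possible subject to $\int\xi(x,r)\,dr\ge a$, and stop when no further one fits. The integral over each interval is at most $a+1$, and the integral over the rest of the sojourn is at most $a+2$.

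In chronological order, record a star at the end of each interval and the step vector at each jump. By induction, $\tau$ of each initial segment of the resulting word is at most the time at which its last letter was recorded. The full word $w$ therefore has $\tau(w)\le t$. With $b=\gamma(a+2)$, (3.1) gives
$$
H_t\le b\,[N(w)+J+1]\le b\,\big[3t/T+J\log_2(16d)+\log_2(2W)\big].
$$
Under $\mathrm P_0$, $J$ is Poisson with mean $2d\kappa t$. Hence
$$
\lambda_0(\kappa)\le 3b/T+2d\kappa\,e^{b\log_2(16d)} .
$$
For small $\kappa$, take the largest $T=2^n$ with $b\log_2(16d)\le L/2$. Then $b\asymp T^\alpha\asymp L$, and the right side is at most $O(L^{1-1/\alpha})+2d\sqrt\kappa$. ∎
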